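# A short proof of Belavkin's non-adapted quantum Itô formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Belavkin's *Chaotic states and stochastic integration in quantum systems* says that relatively bounded operator-valued kernels are represented multiplicatively in the Fock scale, and that the resulting processes satisfy a non-adapted Itô formula. We give a short self-contained proof. Multiplicativity holds because the Fock representation is a subquotient of an action by block matrices. The Itô formula is then a telescoping sum. An appendix treats the structure theorem for chaotic states from the same paper and shows that it needs a proviso on null sets.

## 1. Previous work and what is new

Hudson and Parthasarathy [HP] proved the quantum Itô formula for adapted processes. The calculus of integral-sum kernels is due to Maassen, Meyer and Lindsay; see [LM, M]. Belavkin proved the non-adapted formula for operator-valued kernels, with constant weights in [B1] and general weights in [B2, Theorem 5]. (We use the numbering of the arXiv version.) Belavkin and Brown [BB] restate it as their Main Theorem and follow the treatment in [B2]. Related formulas under different hypotheses appear in [L, AL, W].

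The simplest previous proof I know in this generality is that of [B2, BB]. In [B2] it rests on four parts:

1. A theory of multiple non-adapted integrals, their norms and their stochastic derivatives (Lemmas 1 and 2, Theorem 4).
2. The multiplication formula for product kernels, computed on exponential vectors (Theorem 2).
3. A second computation for general kernels, which expands $\|\epsilon(K^\star)h\|^2$, intersects two partitions and regroups the variables.
4. Four Leibniz identities for point derivatives of a kernel product.

We keep Belavkin's triangular matrices, his view of $\epsilon(K)$ as a compression, and his observation that stochastic derivatives are jumps of the kernel. We use none of his results. The simplifications are these.

- **One intertwining relation replaces parts 2 and 3.** The vectors that ignore points labelled $+$ form an invariant subspace. On it, integration over the points labelled $-$ intertwines the matrix action with $\epsilon$. The explicit product formula never has to be integrated. This is Sarason's principle that compression to a semi-invariant subspace is multiplicative [Sa]. Its use here is, to my knowledge, new.
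- **A change of initial space replaces part 4.** The germ of a kernel is itself a kernel, so germs multiply by the result already proved.
- **A direct estimate and a telescoping sum replace part 1.** No multiple stochastic integrals are needed.

The same argument, applied to positive kernels, also proves absolute convergence of every integral involved.

## 2. Statement

### The Fock scale

Let $(X,dx)$ be a $\sigma$-finite measure space with a measurable time map $t:X\to[0,\infty)$ whose level sets are null. All functions are assumed measurable. We integrate over finite subsets $\sigma\subset X$ by
$$\int F(\sigma)\,d\sigma=\sum_{n\ge0}\frac1{n!}\int_{X^n}F(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n .$$
Outside a null set all points in a formula have distinct times, and we consider only such configurations. Since $\binom{m+n}{m}/(m+n)!=1/(m!\,n!)$, we have the sum-integral identity
$$\int\sum_{a\sqcup b=\sigma}F(a,b)\,d\sigma=\iint F(a,b)\,da\,db \tag{1}$$
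for nonnegative or absolutely integrable $F$. It iterates to any number of parts. For a function $q$ on $X$ write $q(\sigma)=\prod_{x\in\sigma}q(x)$. If $q\ge0$, then $\int q(\sigma)\,d\sigma=\exp\int q\,dx$.

Let $H$ be a Hilbert space, called the initial space, and let $(\mathfrak k_x)$ be a measurable field of Hilbert spaces. Put $H_\sigma=H\otimes\bigotimes_{x\in\sigma}\mathfrak k_x$. For a *weight* $q:X\to(0,\infty)$, the space $\mathcal F(q)$ consists of the functions $h(\sigma)\in H_\sigma$ with
$$\|h\|_q^2=\int\|h(\sigma)\|^2q(\sigma)\,d\sigma<\infty .$$
Adjoints refer to the unweighted pairing $\langle f,h\rangle=\int\langle f(\sigma),h(\sigma)\rangle\,d\sigma$. We write $|h|(\sigma)=\|h(\sigma)\|$.

### Kernels

A *table* $\omega=(a,b,c,d)$ consists of four disjoint finite sets. Their points have the respective *types*
$$(-,+),\qquad(\circ,+),\qquad(\circ,\circ),\qquad(-,\circ).$$
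In Belavkin's notation the sets are $\omega^-_+,\omega^\circ_+,\omega^\circ_\circ,\omega^-_\circ$. A *kernel* assigns to each table a bounded operator $K(\omega):H_{c\cup d}\to H_{b\cup c}$. It is represented by
$$[\epsilon(K)h](\sigma)=\sum_{b\sqcup c=\sigma}\iint K(a,b,c,d)\,h(c\cup d)\,da\,dd . \tag{2}$$
The unit kernel $I^\otimes$ is the identity when $a=b=d=\emptyset$ and zero otherwise. The involution is $K^\star(a,b,c,d)=K(a,d,c,b)^*$. The product is
$$(K\cdot L)(\omega)=\sum K(a_1,\,b_1,\,c\cup b_2,\,d_1\cup a_2)\;L(a_3,\,b_2\cup a_2,\,c\cup d_1,\,d_2), \tag{3}$$
summed over $a=a_1\sqcup a_2\sqcup a_3$, $b=b_1\sqcup b_2$ and $d=d_1\sqcup d_2$.

A *majorant* is a matrix of nonnegative functions on $X$,
$$\alpha=\begin{pmatrix}1&\alpha^-_\circ&\alpha^-_+\\0&\alpha^\circ_\circ&\alpha^\circ_+\\0&0&1\end{pmatrix},$$
with rows and columns indexed by $-<\circ<+$. Majorants multiply as matrices. Interchanging $\alpha^-_\circ$ and $\alpha^\circ_+$ gives $\alpha'$. Put
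$$\alpha^\otimes(\omega)=\alpha^-_+(a)\,\alpha^\circ_+(b)\,\alpha^\circ_\circ(c)\,\alpha^-_\circ(d).$$
Let $\|K\|_\alpha$ be the least constant with $\|K(\omega)\|\le\|K\|_\alpha\,\alpha^\otimes(\omega)$ almost everywhere.

For weights $p,r$, call $\alpha$ *$(p,r)$-admissible* if $\alpha^\circ_\circ\le p$ and
$$C(\alpha,r)=\exp\int\Big(\alpha^-_++\tfrac r2\big[(\alpha^\circ_+)^2+(\alpha^-_\circ)^2\big]\Big)dx<\infty .$$
A weight $q$ *suits* $\alpha$ if $q\ge p+1/r$ for some such $p,r$. It then also suits $\alpha'$.

### Germs, processes and integrals

Let $\omega\sqcup x^\mu_\nu$ be $\omega$ with the point $x$ added with type $(\mu,\nu)$. The *germ* of $K$ at $x$ is
$$(\nabla_xK)(\omega)=\begin{pmatrix}K(\omega)&K(\omega\sqcup x^-_\circ)&K(\omega\sqcup x^-_+)\\0&K(\omega\sqcup x^\circ_\circ)&K(\omega\sqcup x^\circ_+)\\0&0&K(\omega)\end{pmatrix}.$$
This is a kernel with initial space $H\otimes\hat{\mathfrak k}_x$, where $\hat{\mathfrak k}_x=\mathbb C\oplus\mathfrak k_x\oplus\mathbb C$. For a $3\times3$ operator matrix put $\mathbf A^\dagger=g\mathbf A^*g$, where $g$ interchanges the summands $-$ and $+$.

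Let $\omega^s$ be the part of $\omega$ with $t(x)<s$. A family of kernels $(K_s)_{s\ge0}$ is a *jump process* if $K_s(\omega)$ depends on $s$ only through $\omega^s$. Then $s\mapsto K_s(\omega)$ is a left-continuous step function, with right limits $K_{s+}(\omega)$. Its values may depend on all of $\omega$, so no adaptedness is assumed.

Write $\dot h(x)=h(\,\cdot\cup x)$. Belavkin's non-adapted integral is
$$\begin{aligned}[i_0^t(\mathbf D)h](\sigma)={}&\int_{t(x)<t}[D^-_+(x)h+D^-_\circ(x)\dot h(x)](\sigma)\,dx\\&+\sum_{x\in\sigma,\ t(x)<t}[D^\circ_+(x)h+D^\circ_\circ(x)\dot h(x)](\sigma\setminus x).\end{aligned}\tag{4}$$

**Theorem** (Belavkin).

**(a)** *Let $\|K\|_\alpha<\infty$, let $\alpha$ be $(p,r)$-admissible, and let $q\ge p+1/r$. For $h\in\mathcal F(q)$, formula (2) converges absolutely almost everywhere, and*
$$\|\epsilon(K)h\|_{1/q}\le C(\alpha,r)\,\|K\|_\alpha\|h\|_q .$$
*Moreover $\|K^\star\|_{\alpha'}=\|K\|_\alpha$, $\ \epsilon(K^\star)=\epsilon(K)^*$ and $\epsilon(I^\otimes)=I$.*

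**(b)** *Let $\|K\|_\alpha,\|L\|_\gamma<\infty$. Then $\|K\cdot L\|_\beta\le\|K\|_\alpha\|L\|_\gamma$ whenever $\beta\ge\alpha\gamma$ entrywise. If $q$ suits $\gamma$ and $\alpha\gamma$, then $\epsilon(K)\epsilon(L)$ is defined on $\mathcal F(q)$ by absolutely convergent integrals, and*
$$\epsilon(K)\epsilon(L)=\epsilon(K\cdot L).$$

**(c)** *Let $(K_s)$ be a jump process with $\sup_{s\le t}\|K_s\|_\alpha<\infty$, and let $q$ suit $\alpha$. Put*
$$T_s=\epsilon(K_s),\quad\mathbf T(x)=\epsilon(\nabla_xK_{t(x)}),\quad\mathbf G(x)=\epsilon(\nabla_xK_{t(x)+}),\quad\mathbf D=\mathbf G-\mathbf T .$$
*Then on $\mathcal F(2q)$,*
$$T_t-T_0=i_0^t(\mathbf G-\mathbf T),\qquad T_t^*-T_0^*=i_0^t(\mathbf G^\dagger-\mathbf T^\dagger).$$
*If $q$ also suits $\alpha\alpha'$, then on $\mathcal F(2q)$,*
$$T_tT_t^*-T_0T_0^*=i_0^t(\mathbf G\mathbf G^\dagger-\mathbf T\mathbf T^\dagger)=i_0^t(\mathbf T\mathbf D^\dagger+\mathbf D\mathbf T^\dagger+\mathbf D\mathbf D^\dagger).$$

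Section 4 compares these hypotheses with those of [B2].

## 3. Proof

By (1), changing a kernel on a null set changes (2), (3) and almost every germ only on null sets. After scaling, we may therefore assume that $\|K(\omega)\|\le\alpha^\otimes(\omega)$ and $\|L(\omega)\|\le\gamma^\otimes(\omega)$ everywhere. For a jump process one null set serves for all $s\le t$, because each value $K_s(\omega)$ is taken at a rational $s\le t$.

### Step 1. The estimate and the adjoint

By (1),
$$\langle f,\epsilon(K)h\rangle=\iiiint\langle f(b\cup c),K(a,b,c,d)\,h(c\cup d)\rangle\,da\,db\,dc\,dd \tag{5}$$
when the data are nonnegative scalars, or when the integrals converge absolutely.

First take $K=\alpha^\otimes$ and scalar $f,h\ge0$. Put $f_r(c)^2=\int f(b\cup c)^2r(b)^{-1}db$. Cauchy–Schwarz gives
$$\int\alpha^\circ_+(b)f(b\cup c)\,db\le f_r(c)\exp\Big(\tfrac12\int r\,(\alpha^\circ_+)^2dx\Big),$$
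and likewise for the integral over $d$. The integral over $a$ equals $\exp\int\alpha^-_+dx$. By (1), $\int p(c)f_r(c)^2dc=\|f\|_{p+1/r}^2$. Hence (5) is at most
$$C(\alpha,r)\int p(c)f_r(c)h_r(c)\,dc\le C(\alpha,r)\|f\|_q\|h\|_q .$$
By duality, $\|\epsilon(\alpha^\otimes)h\|_{1/q}\le C(\alpha,r)\|h\|_q$.

In general, the integrands in (2) and (5) are dominated by those for $\alpha^\otimes,|f|,|h|$. This gives absolute convergence and the estimate. Interchanging $b$ and $d$ in (5) gives $\epsilon(K)^*=\epsilon(K^\star)$. The rest of (a) is immediate from the definitions.

### Step 2. Kernels as matrices

The space $H\otimes\bigotimes_{x\in\tau}\hat{\mathfrak k}_x$ is the direct sum of the spaces $H_{\mu^{-1}(\circ)}$ over all labellings $\mu:\tau\to\{-,\circ,+\}$. Define a block matrix $\hat K(\tau)$ on it as follows. Its $(\mu,\nu)$ block is zero unless $\mu\le\nu$ pointwise. If $\mu\le\nu$, give each $x\in\tau$ the type $(\mu(x),\nu(x))$, discard the points of type $(-,-)$ or $(+,+)$, and evaluate $K$ on the resulting table. These matrices determine $K$.

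The $(\mu,\nu)$ block of $\hat K(\tau)\hat L(\tau)$ is a sum over labellings $\lambda$ with $\mu\le\lambda\le\nu$. The choices for $\lambda$ are:

- $+,\circ,-$ on $a$, giving $a_1,a_2,a_3$;
- $+,\circ$ on $b$, giving $b_1,b_2$;
- $\circ,-$ on $d$, giving $d_1,d_2$.

There is no choice elsewhere. So this sum is exactly (3):
$$\widehat{K\cdot L}(\tau)=\hat K(\tau)\hat L(\tau). \tag{6}$$

The matrix of the scalar kernel $\alpha^\otimes$ is $\bigotimes_{x\in\tau}\alpha(x)$, and the matrix of $\nabla_xK$ is $\hat K(\tau\cup x)$. Thus (6) gives
$$\alpha^\otimes\cdot\gamma^\otimes=(\alpha\gamma)^\otimes,\qquad\nabla_x(K\cdot L)=\nabla_xK\cdot\nabla_xL. \tag{7}$$
The first identity and the triangle inequality in (3) prove the norm bound in (b).

### Step 3. Multiplicativity

Let $u(m,\sigma)\in H_\sigma$ be a function of two finite sets. Let $\hat u(\tau)$ be the vector whose $\nu$-component is $u(\nu^{-1}(-),\nu^{-1}(\circ))$. It ignores the points labelled $+$.

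Consider the $\mu$-component of $\hat K(\tau)\hat u(\tau)$, which is a sum over $\nu\ge\mu$. A point with $\mu(x)=+$ must have $\nu(x)=+$, so both factors ignore it. Hence $\hat K\hat u$ has the same form as $\hat u$. It comes from the function
$$[\rho(K)u](m,\sigma)=\sum_{n\sqcup a\sqcup d=m}\ \sum_{b\sqcup c=\sigma}K(a,b,c,d)\,u(n,c\cup d), \tag{8}$$
where $m=\mu^{-1}(-)$, $\sigma=\mu^{-1}(\circ)$ and $n=\nu^{-1}(-)$. By (6), $\rho(K\cdot L)=\rho(K)\rho(L)$.

Put $(Ru)(\sigma)=\int u(m,\sigma)\,dm$ and integrate (8) over $m$. By (1), the sets $n,a,d$ become independent variables of integration. Integrating first over $n$ gives
$$R\,\rho(K)=\epsilon(K)\,R. \tag{9}$$

Given $h$, let $u(\emptyset,\sigma)=h(\sigma)$ and $u(m,\sigma)=0$ for $m\ne\emptyset$. Then $Ru=h$, so
$$\epsilon(K\cdot L)h=R\rho(K)\rho(L)u=\epsilon(K)R\rho(L)u=\epsilon(K)\epsilon(L)h. \tag{10}$$

To justify the integrations, first run (10) with $\alpha^\otimes,\gamma^\otimes,|h|$ in place of $K,L,h$. Everything is nonnegative, so every equality holds by Tonelli's theorem. The common value is $\epsilon((\alpha\gamma)^\otimes)|h|$, and the inner integral is $\epsilon(\gamma^\otimes)|h|$. Both are finite almost everywhere by Step 1. These integrands dominate those for $K,L,h$, so Fubini's theorem applies throughout (10). This proves (b).

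### Step 4. A jump process is the integral of its jumps

For $t(x)<t$ put $\Delta_x=K_{t(x)+}-K_{t(x)}$, so that $\mathbf D(x)=\epsilon(\nabla_x\Delta_x)$. The kernel $\Delta_x$ vanishes on tables with no point at time $t(x)$, so $D^-_-=D^+_+=0$. By Step 1, the four remaining entries satisfy
$$D^\mu_\nu(x)=\epsilon\big(\Delta_x(\,\cdot\sqcup x^\mu_\nu)\big),\qquad\|D^\mu_\nu(x)\|\le2C(\alpha,r)\,\alpha^\mu_\nu(x), \tag{11}$$
where the norms are taken from weight $q$ to weight $1/q$. For $h\in\mathcal F(2q)$, identity (1) gives
$$\int q(x)\|\dot h(x)\|_q^2\,dx=\int|\sigma|\,q(\sigma)\|h(\sigma)\|^2d\sigma\le\|h\|_{2q}^2 .$$
So the operators in (4) may be applied to $\dot h(x)$ for almost every $x$.

The increment of a step function is the sum of its jumps:
$$K_t(\omega)-K_0(\omega)=\sum_{x\in\omega^t}\Delta_x(\omega).$$
Insert this in (2) and sort the terms by the type of $x$.

- If $x\in b$ or $x\in c$, then $x$ is a point of $\sigma$. These terms give the sum in (4).
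- If $x\in a$ or $x\in d$, then (1), with one part a singleton, turns the sum over $x$ into an integral. These terms give the integral in (4).

The rearrangement is absolutely convergent, because
$$\sum_{x\in\omega^t}\|\Delta_x(\omega)\|\le2|\omega|\,\alpha^\otimes(\omega)\le2^{|\omega|}\alpha^\otimes(\omega),$$
where $|\omega|$ is the number of points. The last kernel comes from doubling the four variable entries of $\alpha$, and $2q$ suits that majorant. Hence $T_t-T_0=i_0^t(\mathbf G-\mathbf T)$.

### Step 5. The Itô formula

The family $K_s^\star$ is a jump process with majorant $\alpha'$. The definitions give $\nabla_x(K^\star)=g(\nabla_xK)^\star g$. By (a), its represented germs are therefore $\mathbf T^\dagger$ and $\mathbf G^\dagger$. Step 4 gives the formula for $T_t^*-T_0^*$.

The family $K_s\cdot K_s^\star$ is also a jump process, since (3) is a finite sum involving only points of $\omega$. It has right limits $K_{s+}\cdot K_{s+}^\star$ and majorant $\alpha\alpha'$. By (b) it represents $T_sT_s^*$.

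For fixed $x$, the germ $\nabla_xK_s$ is bounded by a constant times $\alpha^\otimes$. So (7), together with (b) for the initial space $H\otimes\hat{\mathfrak k}_x$, gives
$$\epsilon\big(\nabla_x(K_s\cdot K_s^\star)\big)=\epsilon(\nabla_xK_s)\,\epsilon(\nabla_xK_s)^\dagger,$$
and the same holds with $K_{s+}$ in place of $K_s$. At $s=t(x)$ these two germs are $\mathbf T\mathbf T^\dagger$ and $\mathbf G\mathbf G^\dagger$. Step 4, applied to $K_s\cdot K_s^\star$, now gives
$$T_tT_t^*-T_0T_0^*=i_0^t(\mathbf G\mathbf G^\dagger-\mathbf T\mathbf T^\dagger).$$
Substituting $\mathbf G=\mathbf T+\mathbf D$ gives the last expression in (c), each product being defined by (b). ∎

## 4. Comparison with Belavkin's hypotheses

**Weights.** We allow all measurable weights, so his scales are included. By (11), the integrands satisfy his $L^1$, $L^2$ and $L^\infty$ conditions. Since $\mathcal F(2q)\cap\mathcal F(q_1)$ is dense in every $\mathcal F(q_1)$, the identities in (c) extend to any space of the scale on which both sides are continuous.

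**Processes.** The text introducing his Theorem 5, and its proof, concern the counting integrals
$$K_s(\omega)=\sum_{\vartheta\subseteq\omega^s}M(\vartheta,\omega\setminus\vartheta).$$
These are jump processes. His bound $\|M(\vartheta,\upsilon)\|\le c\,\beta^\otimes(\vartheta)\gamma^\otimes(\upsilon)$ and the binomial formula give $\sup_s\|K_s\|_\alpha\le c$, where the four variable entries of $\alpha$ are those of $\beta+\gamma$. Some such restriction on the family is necessary: $K_s=sI^\otimes$ has $\mathbf G=\mathbf T$ but is not constant.

**Products.** The admissibility of $\alpha\gamma$ is left implicit in [B2]. If $\alpha$ and $\gamma$ are admissible, it is equivalent to
$$\int\alpha^-_\circ\gamma^\circ_+\,dx<\infty .$$
Indeed, $(\alpha\gamma)^-_+=\alpha^-_++\alpha^-_\circ\gamma^\circ_++\gamma^-_+$, and by $\sigma$-finiteness the conditions on the other entries can be met by a choice of weights. The condition is automatic when the weights $r$ are bounded below. It cannot be dropped: for $K=\alpha^\otimes$, $L=\gamma^\otimes$ and the vacuum vector $h$, we have $[\epsilon(K\cdot L)h](\emptyset)=\exp\int(\alpha\gamma)^-_+dx$.

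## Appendix. The structure theorem for chaotic states

This appendix is independent of the proof above. It treats [B2, Theorem 1], the principal result of the first half of that paper. The construction is the standard one of a Schürmann triple [Sc]. Only the counterexample appears to be new.

Let $X$ be $\sigma$-finite and atomless, with a Vitali differentiation system, and write $|\Delta|$ for the measure of $\Delta$. Let $\mathfrak b$ be a $*$-monoid with unit $e$. Let $\mathfrak m$ be the monoid of finitely valued measurable maps $X\to\mathfrak b$ that equal $e$ outside a set of finite measure. Let $\varphi:\mathfrak m\to\mathbb C$ be multiplicative over disjoint supports. For $|\Delta|<\infty$, let $\varphi_\Delta(b)$ be its value on the map equal to $b$ on $\Delta$ and $e$ elsewhere.

A *generator* is a Hermitian function $l$ with $l(e)=0$ such that $\sum\bar\kappa_a\kappa_c\,l(a^*c)\ge0$ for all finitely supported $\kappa$ with $\sum\kappa_a=0$. This inequality is equivalent to positive definiteness of
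$$Q_l(a,c)=l(a^*c)-l(a^*)-l(c),$$
because $Q_l$ vanishes when $a=e$ or $c=e$, so $\kappa_e$ can be chosen freely.

A *triple* $(j,k,l)$ consists of a unital $*$-representation $j$ on a pre-Hilbert space, a map $k$ into that space, and a generator $l$, with
$$k(ac)=j(a)k(c)+k(a),\qquad\langle k(a),k(c)\rangle=Q_l(a,c).$$
By matrix multiplication, this says exactly that
$$\mathbf j(b)=\begin{pmatrix}1&k(b^*)^*&l(b)\\0&j(b)&k(b)\\0&0&1\end{pmatrix}$$
is a unital $\dagger$-representation. Belavkin's four conditions are as follows.

1. Each $\varphi_\Delta$ belongs to a continuous semigroup of states; $\varphi_\Delta(b)\to1$ as $|\Delta|\to0$ inside any set of finite measure; and for each $b$ the limit of $(\varphi_\Delta(b)-1)/|\Delta|$ as $\Delta\downarrow x$ exists almost everywhere.
2. $\varphi_\Delta=\exp\lambda_\Delta$, where each $\lambda_\Delta$ is a generator and $\lambda_\Delta(b)=\int_\Delta l_x(b)\,dx$.
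3. $\varphi=\exp\lambda$ for a triple $(j,k,\lambda)$ on $\mathfrak m$ whose values at $f$ are the direct integrals of fields $j_x(f(x))$, $k_x(f(x))$, $l_x(f(x))$. Each $j(f)$ is continuous for the seminorms $\|v\|^h=\|j(h)v\|$.
4. For almost every $x$ there is a representation $\mathbf j_x$ as above, and $\varphi_\Delta(b)=\exp\int_\Delta l_x(b)\,dx$.

**Proposition.** *Always $4\Rightarrow3\Rightarrow2\Leftrightarrow1$. All four conditions are equivalent if $\mathfrak b$ is countable, or if the limits in condition 1 exist outside a single null set. In general, $2\Rightarrow4$ is false.*

*Proof.* $1\Rightarrow2$. Fix $b$ and work inside a set of finite measure. On sufficiently small sets $|\varphi_\Delta(b)-1|<1/2$, so the principal logarithm is additive there. Define $\lambda_\Delta(b)=\sum_i\operatorname{Log}\varphi_{\Delta_i}(b)$ using a finite partition into such sets. Common refinement shows that this is well defined and additive. It tends to zero with $|\Delta|$, so it is an absolutely continuous measure and has a density $l_x(b)$.

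For fine partitions,
$$\Big|\lambda_\Delta(b)-\sum_i(\varphi_{\Delta_i}(b)-1)\Big|\le\sum_i|\lambda_{\Delta_i}(b)|^2\le\max_i|\lambda_{\Delta_i}(b)|\int_\Delta|l_x(b)|\,dx,$$
which tends to zero with the mesh. Each $\varphi_{\Delta_i}-1$ is a generator, so $\lambda_\Delta$ is too.

$2\Rightarrow1$. For $s\ge0$, the kernel $\exp(sQ_{\lambda_\Delta})$ is positive definite by Schur's product theorem. Multiplying it by $\overline{\exp(s\lambda_\Delta(a))}\exp(s\lambda_\Delta(c))$ shows that $\exp(s\lambda_\Delta)$ is a state. The two limits follow from absolute continuity and the Lebesgue–Vitali theorem.

$4\Rightarrow3\Rightarrow2$. Evaluate the identities of the triples at step functions and integrate. The Gram identity makes $x\mapsto k_x(f(x))$ square integrable. The cocycle identity makes the span of these functions invariant under $j$. Continuity follows from $\|j(f)v\|^h=\|v\|^{hf}$. This gives condition 3, and restricting $\lambda$ to maps constant on $\Delta$ and supported there gives condition 2.

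$2\Rightarrow4$, under either extra hypothesis. First, $l_x$ can be taken to be a generator for almost every $x$. For countable $\mathfrak b$, test the countably many conditions with coefficients in $\mathbb Q+i\mathbb Q$. Under the other hypothesis, take $l_x$ to be the limit of the generators $(\varphi_\Delta-1)/|\Delta|$.

Fix such an $x$ and drop it from the notation. Give the free vector space on $\mathfrak b$ the form $Q_l$, divide by the null vectors, and let $k(b)$ be the class of $b$. Put $j(b)k(c)=k(bc)-k(b)$. Expansion gives
$$\langle k(a),k(bc)-k(b)\rangle=l(a^*bc)-l(a^*b)-l(bc)+l(b)=\langle k(b^*a)-k(b^*),k(c)\rangle .$$
Hence $j(b)$ is well defined and has adjoint $j(b^*)$. Also $k(e)=0$ and $j(a)j(b)k(c)=k(abc)-k(ab)$. So $(j,k,l)$ is a triple.

*Counterexample.* Let $X=[0,1)$. Let $\mathfrak b$ consist of the families $A$ of half-open dyadic intervals with $\sum_{I\in A}|I|<\infty$, with union as product and trivial involution. Put
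$$\lambda_\Delta(A)=-\sum_{I\in A}|I\cap\Delta| .$$
Then $Q_{\lambda_\Delta}(A,B)=\sum_{I\in A\cap B}|I\cap\Delta|$ is positive definite, so condition 2 holds.

Suppose condition 4 holds. There are only countably many finite families $F$. So for almost every $x$, the function $l_x$ is a generator and $l_x(F)=-\#\{I\in F:x\in I\}$ for all finite $F$. Fix such an $x$, and let $A\in\mathfrak b$ be the family of all dyadic intervals containing $x$. For finite $F\subset A$, conditional positivity with $\kappa=\delta_F-\delta_A$ gives $l_x(A)\le l_x(F)=-\#F$. Since $\#F$ is arbitrary, this is impossible. ∎

## References

[AL] S. Attal and J. M. Lindsay, Quantum stochastic calculus with maximal operator domains, *Ann. Probab.* 32 (2004), 488–529.

[B1] V. P. Belavkin, A quantum nonadapted Itô formula and stochastic analysis in Fock scale, *J. Funct. Anal.* 102 (1991), 414–447; arXiv:math-ph/0512076.

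[B2] V. P. Belavkin, Chaotic states and stochastic integration in quantum systems, *Russian Math. Surveys* 47:1 (1992), 53–116; arXiv:math/0512265.

[BB] V. P. Belavkin and M. F. Brown, Multiple Q-adapted integrals and Itô formula of noncommutative stochastic calculus in Fock space, arXiv:1112.0159.

[HP] R. L. Hudson and K. R. Parthasarathy, Quantum Ito's formula and stochastic evolutions, *Comm. Math. Phys.* 93 (1984), 301–323.

[L] J. M. Lindsay, Quantum and non-causal stochastic calculus, *Probab. Theory Related Fields* 97 (1993), 65–80.

[LM] J. M. Lindsay and H. Maassen, An integral kernel approach to noise, in *Quantum Probability and Applications III*, Lecture Notes in Math. 1303, Springer, 1988.

[M] P.-A. Meyer, *Quantum Probability for Probabilists*, Lecture Notes in Math. 1538, Springer, 1993.

[Sa] D. Sarason, On spectral sets having connected complement, *Acta Sci. Math. (Szeged)* 26 (1965), 289–299.

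[Sc] M. Schürmann, *White Noise on Bialgebras*, Lecture Notes in Math. 1544, Springer, 1993.

[W] W. von Waldenfels, *A Measure Theoretical Approach to Quantum Stochastic Processes*, Lecture Notes in Physics 878, Springer, 2014.
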